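\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\qed}{{$\diamond$ }}

\begin{document}

\title{A short proof of Olsson's theorem on the cores of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\bigskip

Let $s$ and $t$ be positive integers. If a partition has no hook of
length $t$, then removing hooks of length $s$ may well create some.
Olsson \cite{O} discovered that, for relatively prime $s$ and $t$, they
have all disappeared by the time the $s$-core is reached. Nath \cite{N}
showed that $s$ and $t$ may be arbitrary. In this note we derive their
theorem in a few lines from one finite sum, which does not change when
a hook of length $s$ is removed.

General references for hooks and cores are \cite{JK}, Section 2.7 and
\cite{Ol}, Chapter 1. An {\it $s$-hook} is a hook of length $s$, and a
partition without $s$-hooks is an {\it $s$-core}. Removing $s$-hooks
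from a partition for as long as possible leads to its $s$-core, and the
number of removals is its {\it $s$-weight}. Our aim is the following
result.

\medskip

\noindent {\bf Theorem 1:} {\it For all positive integers $s$ and $t$,
the $s$-core of a $t$-core is a $t$-core.}

\medskip

Several proofs are known. Olsson's is an algorithm on the
$(s,t)$-abacus, and Gramain and Nath \cite{GN} use quotients to reduce
the general case to his. Fayers gave one proof through an action of the
affine symmetric group \cite{F1}, and another by induction on the weight
\cite{F2}. The simplest earlier proof we know, and the closest to ours,
is due to Wang (\cite{W}, the remark after Proposition 3.2, written out
in the arXiv version). He starts from the explicit description of the
core on the abacus. On each runner he chooses a base point, lists the
beads of the $\beta$-set and of its translate beyond that point, and
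compares the two configurations obtained by pushing these beads
together.

For a $t$-core our sum is, up to sign, the difference between the
lengths of Wang's two lists, so the idea of comparing a runner with its
translate is already in his proof. For $t=1$ the sum is the familiar
number of removable minus addable nodes of a given residue (see e.g.\
\cite{LLT}). The simplification comes from using the sum as an
invariant of arbitrary partitions and looking only at the signs of its
terms. Then the core never has to be computed, and we need neither its
description on the abacus nor its uniqueness. There is also no base
point, no rearrangement of beads and no case distinction.

The same lines give a stronger statement. It is due to Bessenrodt,
Gramain and Olsson, who obtain it from a description of all the hook
lengths in terms of core and quotient (\cite{BGO}, Theorem 4.4).

\medskip

\noindent {\bf Theorem 2:} {\it For all positive integers $s$ and $t$,
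a partition has at least as many $t$-hooks as its $s$-core.}

\medskip

This includes the following inequality, proved for relatively prime $s$
and $t$ in \cite{F2}.

\medskip

\noindent {\bf Corollary 3:} {\it The $t$-weight of a partition is at
least the $t$-weight of its $s$-core.}

\medskip

\noindent {\bf Proof:} The $t$-weight counts the hooks of length
$t,2t,3t,\dots$ (\cite{JK}, 2.7.40). Apply Theorem 2 to each of these
lengths and add. \qed

\medskip

Olsson also proved a version of Theorem 1 for {\it bar partitions},
that is, partitions into distinct parts. He used a separate and longer
algorithm, and his coprimality assumption was removed in \cite{GN}. See
\cite{Y} for another proof in the coprime case. We deduce this version
directly from Theorem 1.

\medskip

\noindent {\bf Theorem 4:} {\it For all odd positive integers $s$ and
$t$, the $\bar s$-core of a $\bar t$-core is a $\bar t$-core.}

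\bigskip

The proofs use only the standard description of hooks by $\beta$-sets.
The {\it $\beta$-set} of $\lambda=(\lambda_1,\lambda_2,\dots)$ is
$$B(\lambda)=\{\lambda_i-i \mid i\ge 1\},$$
where $\lambda_i=0$ for large $i$. Its elements are called {\it beads}.
We put $b_\lambda(y)=1$ if $y\in B(\lambda)$ and $b_\lambda(y)=0$ for
all other integers $y$. Thus $b_\lambda(y)=1$ for $y\ll 0$ and
$b_\lambda(y)=0$ for $y\gg 0$. For any $h\ge 1$ we have (\cite{JK},
Section 2.7):

\begin{quote}
{\it The $h$-hooks of $\lambda$ correspond bijectively to the integers
$y$ with $b_\lambda(y)=1$ and $b_\lambda(y-h)=0$. Removing such a hook
moves the bead at $y$ to $y-h$.}
\end{quote}

\noindent Indeed, $b_\lambda$ records the boundary of the Young diagram
from south-west to north-east, with 1 for a vertical step and 0 for a
horizontal one. An $h$-hook joins a horizontal step to a vertical step
$h$ places later, and its removal interchanges these two steps.

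\medskip

\noindent {\bf Proof of Theorem 1:} Let $\kappa$ be the $s$-core of a
partition $\rho$. Suppose that $\kappa$ has a $t$-hook, say
$b_\kappa(x)=1$ and $b_\kappa(x-t)=0$. We show that $\rho$ has a
$t$-hook too. For any partition $\lambda$ put
$$d(\lambda)=\sum_{y\,\equiv\, x \ ({\rm mod}\ s)}
\bigl(b_\lambda(y)-b_\lambda(y-t)\bigr),$$
a sum with finitely many nonzero terms. Removing an $s$-hook lowers some
$b_\lambda(z)$ by 1 and raises $b_\lambda(z-s)$ by 1. Since $z$ and
$z-s$ are congruent modulo $s$, these changes cancel in $d$. Hence
$d(\rho)=d(\kappa)$.

As $\kappa$ has no $s$-hook, $b_\kappa(y)=1$ for $y=x,x-s,x-2s,\dots$
and $b_\kappa(y-t)=0$ for $y=x,x+s,x+2s,\dots$. So no term of
$d(\kappa)$ is negative, and the term $y=x$ is 1. Therefore $d(\rho)$
has a positive term, and this is a $t$-hook of $\rho$. \qed

\medskip

\noindent {\bf Proof of Theorem 2:} In the proof above $\rho$ was
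arbitrary. As $d(\kappa)$ has no negative term, it equals the number of
$t$-hooks of $\kappa$ with $y\equiv x \pmod s$. The corresponding number
for $\rho$ is at least $d(\rho)=d(\kappa)$. Now add over the residue
classes in which $\kappa$ has a $t$-hook. \qed

\medskip

As an example take $s=3$, $t=2$ and the 2-core $\rho=(4,3,2,1)$. The
bead moves $3\to 0$, $-1\to -4$ and $1\to -2$ lead to its 3-core $(1)$.
The table shows $b_\lambda(y)-b_\lambda(y-2)$ at each stage, with one
column for each residue of $y$ modulo 3. Rows of zeros are left out.
The entries 1 are the 2-hooks which appear on the way, and the column
sums stay fixed.

{\scriptsize
$$
\begin{array}{l|rrr|rrr|rrr|rrr}
\lambda & \multicolumn{3}{c|}{(4,3,2,1)} & \multicolumn{3}{c|}{(2^3,1)}
& \multicolumn{3}{c|}{(2^2)} & \multicolumn{3}{c}{(1)}\\
\hline
\hline
y=-6,-5,-4 & 0&0&-1 & 0&0&-1 & 0&0&0 & 0&0&0\\
y=-3,-2,-1 & 0&0&0 & 0&0&0 & 0&-1&-1 & 0&0&-1\\
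y=0,1,2 & 0&0&0 & 1&0&-1 & 1&1&-1 & 0&0&-1\\
y=3,4,5 & 0&0&-1 & -1&0&0 & -1&0&0 & 0&0&0\\
\hline
\mbox{Sum} & 0&0&-2 & 0&0&-2 & 0&0&-2 & 0&0&-2
\end{array}
$$
}

\bigskip

It remains to treat {\it bar partitions}. For odd $h$, removing an
{\it $h$-bar} from a bar partition $\mu$ means one of the following
(\cite{Ol}, Section 4):

\smallskip

(a) replacing a part $x>h$ by $x-h$, where $x-h$ is not a part;

(b) deleting the part $x=h$;

(c) deleting two parts $x$ and $h-x$.

\smallskip

\noindent If none of these is possible, $\mu$ is an {\it $\bar h$-core}.
Removing $h$-bars for as long as possible leads to the $\bar h$-core of
$\mu$. Put
$$A(\mu)=\{n \mid n \mbox{ is a part of } \mu\}\ \cup\
\{-n \mid n\ge 1 \mbox{ is not a part of } \mu\}.$$
For large $N$ this set consists of all integers below $-N$ and exactly
$N$ others. It is therefore the $\beta$-set of a partition $D(\mu)$, the
{\it double} of $\mu$. The relation between bars in $\mu$ and hooks in
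$D(\mu)$ is well known. It goes back to Morris and Yaseen \cite{MY}, and
Gramain and Olsson \cite{GO} use it to carry the results of \cite{BGO}
over to bar lengths. We verify the two facts we need.

\medskip

\noindent {\bf Proof of Theorem 4:} First, for odd $h$, $\mu$ is an
$\bar h$-core if and only if $D(\mu)$ is an $h$-core. Indeed, consider
the condition that $x\in A(\mu)$ and $x-h\notin A(\mu)$. For $x>h$,
$x=h$ and $0<x<h$ it says precisely that (a), (b) and (c), respectively,
is possible with this $x$. It never holds for $x=0$. For $x<0$ it says
that (a) is possible with the part $h-x$.

Second, removing an $s$-bar from $\mu$ removes two $s$-hooks from
$D(\mu)$. Indeed, in each of (a), (b) and (c) the effect on $A(\mu)$ is
the bead move $x\to x-s$ followed by the bead move $s-x\to -x$.

Now let $\kappa$ be the $\bar s$-core of a $\bar t$-core $\rho$. By
these two facts $D(\rho)$ is a $t$-core and $D(\kappa)$ is its $s$-core.
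By Theorem 1, $D(\kappa)$ is a $t$-core, so $\kappa$ is a $\bar t$-core.
\qed

\medskip

For example, removing 3-bars from the $\bar 5$-core $(8,3)$ gives in
turn $(5,3)$, $(3,2)$ and $(2)$, of which only the last is a
$\bar 5$-core. Correspondingly the 5-core $D(8,3)=(9,5,2^2,1^4)$ has
3-core $D(2)=(3,1)$, which is a 5-core.

\end{document}
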